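\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\vep}{\varepsilon}
\newcommand{\Hb}{\overline H}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\med}{med}

\title[Eikonal equations with measurable data]{Solvability of eikonal and Hamilton--Jacobi equations with measurable data\\ in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the eikonal equation $|\nabla v|=f$, with $f$ merely measurable, can be solved almost everywhere. We work in doubling metric measure spaces with a Poincar\'e inequality and allow general nonconvex Hamiltonians. The optical length of the equation defines a field of convex bodies. We prove that the Dirichlet problem is solvable for all strictly compatible boundary data if and only if the extreme points of these bodies satisfy the equation. Solutions are then generic among subsolutions. The criterion holds for data with Sobolev exponent greater than $Q-1$, where $Q$ is the dimension, and this threshold is sharp. We also compare the Monge solution and the transversal solution with the maximal subsolution. These results address two questions of Liu, Shanmugalingam and Zhou, and the criterion appears to be new even in the Euclidean space.
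\end{abstract}

\subjclass[2020]{35F21, 35R05, 49L25, 30L99}
\keywords{eikonal equation, measurable Hamiltonian, metric spaces, Baire category}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
This paper concerns the Dirichlet problem
\begin{equation}\label{eikonal}
|\nabla v|=f\quad\text{a.e. in }\Omega,\qquad v=g\quad\text{on }F=X\setminus\Omega,
\end{equation}
where $(X,d,\mu)$ is a metric measure space, $\Omega\subsetneq X$ is a nonempty open set, and
\[
|\nabla v|(x)=\limsup_{y\to x}\frac{|v(y)-v(x)|}{d(x,y)}
\]
is the slope. The main case is $X=\overline\Omega$ and $F=\partial\Omega$. The Borel function $f\in L^p(X)$ satisfies $f\ge\alpha$ for a constant $\alpha>0$ and has no other regularity.

Building on \cite{NS,CS,BD}, Liu, Shanmugalingam and Zhou \cite{LSZ} attached two functions to such data. Let $L_f(x,y)$ be the infimum of $\int_\gamma f\,ds$ over rectifiable curves from $x$ to $y$. For a null set $N$, let $L_f^N(x,y)$ be the infimum over the curves that are \emph{transversal} to $N$, that is, spend zero length in $N$. Put $\tilde L_f=\sup_NL_f^N$. The \emph{Monge solution} and the \emph{transversal solution} are
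\[
u(x)=\inf_{y\in F}\{L_f(x,y)+g(y)\},\qquad \tilde u(x)=\inf_{y\in F}\{\tilde L_f(x,y)+g(y)\}.
\]
Each is characterized by a pointwise equation in its own metric. Neither is defined in terms of \eqref{eikonal}, and $u$ depends on the representative of $f$. It is shown in \cite[Proposition 6.9, Remark 6.11]{LSZ} that $\tilde u$ is the maximal solution of \eqref{eikonal} when $f$ is bounded and continuous outside a null set, under a geometric hypothesis on $X$. Two questions are left open there.
\begin{itemize}
\item[(Q1)] What happens when $f$ is not continuous almost everywhere?
\item[(Q2)] Under what assumptions is $u=\tilde u$?
\end{itemize}
Later work on eikonal equations in metric spaces, such as \cite{LW,STV}, concerns pointwise notions of solution.

The first question is already present in $\R^n$. For continuous Hamiltonians, almost everywhere solutions of $H(x,\nabla v)=0$ are produced by the Baire category method, which goes back to Cellina \cite{Ce}; see \cite{BF,DP,DM}. Measurable dependence on $x$ is among the unsolved problems listed by Dacorogna and Marcellini \cite[Section 1.5]{DM}. For bounded measurable convex Hamiltonians, Camilli and Siconolfi \cite{CS} identified the maximal subsolution, but this function need not satisfy the equation. The obstruction is known from the study of intrinsic distances by Sturm \cite{St} and by Koskela, Shanmugalingam and Zhou \cite{KSZ}. Thin channels on which $f$ is small restrict the gradient of every subsolution, even at points outside the channels.

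Whether this obstruction prevents solvability is a delicate matter. Let $D\subset\R$ be a Cantor set of positive measure, and in the plane set
\begin{equation}\label{cantor}
f=\lambda\ \text{ on }D\times D,\qquad f=1\ \text{ elsewhere},\qquad\lambda>1.
\end{equation}
We shall see in Example \ref{ex cantor} that \eqref{eikonal} with zero boundary values, in a rectangle containing $D\times D$, has a solution exactly when $\lambda\le\sqrt2$. In that range $\tilde u$ is the supremum of all solutions, and yet it can fail to be one. Our aim is a general criterion that explains such behavior.

\subsection{General results on existence of weak solutions}
Throughout, $X$ is a compact metric space with more than one point, $\mu$ is doubling, and $Q\ge1$ is an exponent such that
\begin{equation}\label{hdim}
\mu(B_r(x))\ge c\,(r/R)^Q\mu(B_R(x))\qquad\text{for }0<r\le R.
\end{equation}
We assume that $X$ supports a $p$-Poincar\'e inequality with $Q<p<\infty$. This is the setting of assumption (A1) in \cite{LSZ}. For bounded data, a Poincar\'e inequality with any finite exponent suffices, since the exponent can be increased.

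By Cheeger's theorem \cite{Ch}, almost all of $X$ is partitioned into countably many Borel sets $U_i$ with Lipschitz charts $\phi_i:X\to\R^{n_i}$. Every function $v$ in the Sobolev space $N^{1,p}(X)$ has, at a.e. $x\in U_i$, a unique differential $dv(x)\in\R^{n_i}$ such that
\begin{equation}\label{diff}
v(y)-v(x)=dv(x)\cdot(\phi_i(y)-\phi_i(x))+o(d(x,y)).
\end{equation}
For $x\in U_i$ we write $\phi=\phi_i$ and $|\xi|_x=|\nabla(\xi\cdot\phi)|(x)$. For a.e. $x$ this is a norm on $\R^{n_i}$. If $X$ is the closure of a bounded Lipschitz domain in $\R^n$, then $Q=n$, $\phi$ is the identity, and $dv$ is the usual gradient.

We treat the more general problem
\begin{equation}\label{HJ}
H(x,dv)=0\quad\text{a.e. in }\Omega,\qquad v=g\quad\text{on }F,
\end{equation}
and call $v\in N^{1,p}(X)$ a \emph{weak solution} if it satisfies \eqref{HJ}. Our standing assumption on $H$ is the following.
\begin{itemize}
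\item[(H)] For a.e. $x$, the set $E_x=\{\xi:H(x,\xi)=0\}$ is compact, and its convex hull $Z_x=\co E_x$ satisfies
\[
\{|\xi|_x\le\alpha\}\subset Z_x\subset\{|\xi|_x\le f(x)\}.
\]
\end{itemize}
We require neither convexity in $\xi$ nor regularity in $x$. The eikonal equation is the case $H(x,\xi)=|\xi|_x-f(x)$.

Define the class of \emph{subsolutions} and the associated optical length by
\[
\cS=\{v\in N^{1,p}(X):dv(x)\in Z_x\text{ a.e.}\},\qquad
\hat L(x,y)=\sup_{v\in\cS}\{v(x)-v(y)\}.
\]
For the eikonal equation, $\hat L$ is given by a formula involving curves, and $\hat L=\tilde L_f$ if $f$ is bounded (Proposition \ref{prop curves}). Put
\[
\hat u(x)=\inf_{y\in F}\{\hat L(x,y)+g(y)\}.
\]
The central objects are the \emph{effective Hamiltonian} and its unit sublevel set,
\begin{equation}\label{effective}
\Hb(x,\xi)=\limsup_{y\to x}\frac{[\xi\cdot(\phi(x)-\phi(y))]_+}{\hat L(x,y)},\qquad K_x=\{\xi:\Hb(x,\xi)\le1\}.
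\end{equation}
Thus $\Hb(x,\xi)$ is the descending slope of a linear function, measured in the optical length. In $\R^n$, related infinitesimal forms of intrinsic distances appear in \cite{DCP,GPP,KSZ}.

\begin{thm}[Effective equation]\label{thm effective}
For a.e. $x$, the set $K_x$ is compact and convex, and $\{|\xi|_x\le\alpha\}\subset K_x\subset Z_x$. A function $v\in N^{1,p}(X)$ belongs to $\cS$ if and only if $dv(x)\in K_x$ a.e. If $g$ is bounded, then $\hat u$ is the largest function in $\cS$ not exceeding $g$ on $F$, and $\Hb(x,d\hat u)=1$ a.e. in $\Omega$.
\end{thm}

We call $g$ \emph{compatible} if $g(x)-g(y)\le\hat L(x,y)$ for $x,y\in F$, and \emph{strictly compatible} if the inequality is strict whenever $x\ne y$. For instance, $g=\theta v$ is strictly compatible if $v\in\cS$ and $0\le\theta<1$. We give $\cS_g=\{v\in\cS:v=g\text{ on }F\}$ the uniform metric. Our main result is as follows.

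\begin{thm}[Criterion for existence of weak solutions]\label{thm main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] For a.e. $x$, every extreme point $\xi$ of $K_x$ satisfies $H(x,\xi)=0$.
\item[(b)] For every ball $\Omega\subsetneq X$ and every strictly compatible $g$, problem \eqref{HJ} has a weak solution.
\item[(c)] For every open set $\Omega\subsetneq X$ and every strictly compatible $g$, the weak solutions of \eqref{HJ} contain a dense $G_\delta$ subset of $\cS_g$.
\end{enumerate}
In this case $\hat u$ is the supremum of the weak solutions and a uniform limit of them.
\end{thm}

Condition (a) holds whenever $K_x=Z_x$, because the extreme points of $\co E_x$ lie in $E_x$. For measurable data, $K_x$ can be strictly smaller than $Z_x$. In the eikonal case, (a) says that $K_x$ is inscribed in the sphere of radius $f(x)$, but $K_x$ need not be the whole ball.

The usual constructions insert an oscillating function into a small open set on which the Hamiltonian is nearly constant. Here no such open set need exist. We instead prescribe the oscillation on a compact set of positive measure, possibly totally disconnected, check a two-point inequality for $\hat L$ on that set, and extend by the optimal control formula. The extension handles all the thin channels at once. We then pass from approximate to exact solutions through the points of continuity of $v\mapsto dv$, a device due to Kirchheim \cite{Ki}. Lipschitz extension and Baire category were also combined in \cite{KSS}, for isometric maps.

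\subsection{Regularity of the data and further discussions}
We next give explicit conditions for (a). Let $0<s\le1\le q<\infty$. The Haj\l asz class $M^{s,q}(X)$ consists of the functions $a$ for which there is $h\in L^q(X)$ with
\begin{equation}\label{hajlasz}
|a(x)-a(y)|\le d(x,y)^s\,(h(x)+h(y))
\end{equation}
for all $x,y$ outside a null set. On a bounded Lipschitz domain, $M^{1,q}=W^{1,q}$ for $q>1$ \cite{Ha}.

\begin{thm}[Sobolev data]\label{thm sobolev}
Let $sq>Q-1$. Then $K_x=Z_x$ a.e., so that (a)--(c) hold, in each of the following cases.
\begin{enumerate}
\item[(i)] The equation is \eqref{eikonal} and $f\in M^{s,q}(X)$. In this case $\hat u$ is itself a weak solution, and the largest one, for every compatible $g$.
\item[(ii)] $X$ has a single chart, and the Hausdorff distance between $E_x$ and $E_y$ is bounded, for $x,y$ outside a null set, by the right side of \eqref{hajlasz}.
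\end{enumerate}
The threshold is sharp. Let $X$ be a closed ball in $\R^n$, $n\ge2$. Suppose that $sq<n-1$, or that $n\ge3$, $s=1$ and $q=n-1$. Then there is $f\in M^{s,q}(X)$ with $1<f\le2$ a.e. such that $|\nabla v|=f$ has no Sobolev solution in any nonempty open set.
\end{thm}

Our last theorem concerns (Q2). Write
\[
a^*(x)=\limsup_{r\to0}\fint_{B_r(x)}a\,d\mu
\]
for the precise representative of $a$. The space $X$ has the \emph{$\infty$-weak Fubini property} if, for every null set $N$ and $\vep>0$, any two points $x,y$ are joined by a curve transversal to $N$ of length at most $d(x,y)+\vep$. In a length space this is exactly the equality $L_f=\tilde L_f$ for $f\equiv1$. We denote one-dimensional Hausdorff measure by $\cH^1$.

\begin{thm}[Comparison of the three solutions]\label{thm compare}
For \eqref{eikonal} with bounded $g$ we have $u\le\tilde u\le\hat u$. Moreover, the following hold.
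\begin{enumerate}
\item[(i)] If $f\in L^\infty(X)$, then $\tilde u=\hat u$.
\item[(ii)] Suppose that $X$ has the $\infty$-weak Fubini property, $f\in L^\infty(X)\cap M^{s,q}(X)$ with $sq>Q-1$, and $f=f^*$. Then $u=\tilde u$.
\item[(iii)] Let $X=\overline\Omega$ for a bounded Lipschitz domain $\Omega\subset\R^n$, and let $g(x)-g(y)\le L_f(x,y)$ on $\partial\Omega$. If $f\in L^\infty(X)$ and $f\ge f^*$ at $\cH^1$-a.e. point of $\Omega$, then $u=\tilde u$.
\item[(iv)] On a planar rectangle there is a function $f\ge1$, continuous off a segment and in $L^p$ for every $p<\infty$, such that for $g=0$ the function $\hat u$ is a weak solution and $\tilde u\ne\hat u$.
\end{enumerate}
\end{thm}

By (i), Theorems \ref{thm effective} and \ref{thm main} apply to $\tilde u$ for every bounded $f$. They say which equation $\tilde u$ satisfies and exactly when it is the supremum of weak solutions for all strictly compatible data. This is our answer to (Q1). By (iii), in the Euclidean space the instability in (Q2) is removed for every bounded $f$ by choosing the precise representative. By (iv), for unbounded $f$ transversality no longer selects the largest Sobolev solution.

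Some questions remain. When (a) fails, we do not characterize the individual boundary data that admit a solution. For $\hat u$ itself to solve \eqref{eikonal} for all compatible data, (a) is necessary and $K_x=Z_x$ is sufficient, but we have no condition that is both. Spaces supporting only an $\infty$-Poincar\'e inequality are not treated.

\section{Optical length and the effective Hamiltonian}

We use the following standard facts, for which we refer to \cite{HKST}. The space $X$ is connected. Let $\rho_v$ denote the minimal $p$-weak upper gradient of $v$. Then $N^{1,p}(X)$ is a Banach space with norm $\|v\|_{L^p}+\|\rho_v\|_{L^p}$, its elements are continuous, and
\begin{equation}\label{morrey}
|v(x)-v(y)|\le C\,d(x,y)\Big(\fint_{B_{Cd(x,y)}(x)}\rho_v^p\,d\mu\Big)^{1/p}\le C'd(x,y)^{1-Q/p}\|\rho_v\|_{L^p}.
\end{equation}
For Lipschitz functions, Cheeger \cite[Theorems 4.38 and 6.1]{Ch} proved \eqref{diff} and
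\[
\rho_v=|\nabla v|=|dv|_x\quad\text{a.e.}
\]
Both statements extend to $v\in N^{1,p}(X)$; compare \cite{BRZ}. Indeed, $v$ agrees with a Lipschitz function $w$ outside a set of arbitrarily small measure. At a.e. point of $\{v=w\}$ the averages of $\rho_{v-w}^p$ tend to zero, so $v-w$ has slope zero there by \eqref{morrey}. We shall often use \emph{locality}: $dv=dw$ a.e. on $\{v=w\}$.

Let $\|\xi\|$ be the Euclidean norm in the chart, and put
\[
\omega(x)=\big(\max\{\|\xi\|:|\xi|_x\le f(x)\}\big)^{-2}.
\]
Let $V$ be the Hilbert space of measurable fields $\Xi$ with $\|\Xi\|_V^2=\int_X\omega\|\Xi\|^2\,d\mu<\infty$. If $|\nabla v|\le f$ a.e., then $\|dv\|_V^2\le\mu(X)$.

\begin{lem}[Weak limits]\label{lem weak}
Suppose that $v_k\in N^{1,p}(X)$, $|\nabla v_k|\le f$ a.e., and $v_k\to v$ uniformly. Then $v\in N^{1,p}(X)$ and $dv_k\to dv$ weakly in $V$. For a.e. $x$, the vector $dv(x)$ lies in the closed convex hull of $\{dv_k(x)\}_k$.
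\end{lem}

\begin{proof}
Let $\Xi$ be the weak limit of a subsequence of $dv_k$. By Mazur's lemma, there are convex combinations $w_j$ of the tails of this subsequence such that $dw_j\to\Xi$ in $V$ and a.e. Dominated convergence gives $\int_X|dw_j-\Xi|_x^p\,d\mu\to0$. Since $w_j\to v$ uniformly, $w_j$ is a Cauchy sequence in $N^{1,p}(X)$ with limit $v$. Hence $dv=\Xi$, and all the assertions follow.
\end{proof}

The lemma of course applies with any positive function in $L^p(X)$ in place of $f$.

\begin{lem}[Properties of the optical length]\label{lem length}
The class $\cS$ is convex and equicontinuous. It is closed under addition of constants, under uniform limits, and under pointwise suprema and infima with finite values. The function $\hat L$ is continuous, satisfies the triangle inequality, and
\begin{equation}\label{bounds}
\alpha d(x,y)\le\hat L(x,y)\le Cd(x,y)^{1-Q/p}.
\end{equation}
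If $P\subset X$ is nonempty and $w:P\to\R$ satisfies $w(x)-w(y)\le\hat L(x,y)$ for $x,y\in P$, then
\begin{equation}\label{extension}
x\mapsto\inf_{y\in P}\{w(y)+\hat L(x,y)\}
\end{equation}
is an extension of $w$ that belongs to $\cS$.
\end{lem}

\begin{proof}
Equicontinuity and the upper bound follow from \eqref{morrey}. The lower bound holds because $\alpha d(\cdot,y)\in\cS$. Convexity, invariance under constants and the triangle inequality are immediate, and the continuity of $\hat L$ follows from the triangle inequality and \eqref{bounds}.

Lemma \ref{lem weak} shows that $\cS$ is closed, and locality shows that it contains finite maxima and minima of its elements. On a compact space, the supremum of an equicontinuous family, when finite, is a uniform limit of finite maxima. The same holds for infima. In particular
\[
\hat L(\cdot,y)=\sup_{v\in\cS}\{v-v(y)\}\quad\text{and}\quad-\hat L(y,\cdot)=\inf_{v\in\cS}\{v-v(y)\}
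\]
belong to $\cS$. Therefore so does \eqref{extension}, which equals $w$ on $P$ by the hypothesis on $w$.
\end{proof}

The function $\Hb(x,\xi)$ is Borel in $x$, since $\hat L$ is continuous. It is convex and positively homogeneous in $\xi$, and $\Hb(x,\xi)\le|\xi|_x/\alpha$. Thus $K_x$ is closed and convex, contains $\{|\xi|_x\le\alpha\}$, and is the closure of the set of rational $\xi$ with $\Hb(x,\xi)<1$. By \eqref{diff} and \eqref{bounds}, at every point where $v$ is differentiable we have
\begin{equation}\label{subslope}
\limsup_{y\to x}\frac{[v(x)-v(y)]_+}{\hat L(x,y)}=\Hb(x,dv(x)).
\end{equation}

\begin{lem}[Attainable differentials]\label{lem attain}
Every $v\in\cS$ satisfies $dv(x)\in K_x$ a.e. There is a sequence $v_j\in\cS$ such that $\{dv_j(x)\}_j$ is dense in $K_x$ for a.e. $x$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{subslope}. For the second, fix a chart $\phi_i$, a rational $\xi\in\R^{n_i}$ and an integer $k\geq1$. The set
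\[
\{x\in X:\xi\cdot(\phi_i(x)-\phi_i(y))\le\hat L(x,y)\text{ for all }y\in B_{1/k}(x)\}
\]
is closed. Write it as a finite union of compact sets $P$ of diameter less than $1/k$. By Lemma \ref{lem length}, the restriction of $\xi\cdot\phi_i$ to each $P$ extends to a function in $\cS$. By locality, its differential is $\xi$ a.e. on $P\cap U_i$. As $k$ varies, the sets $P$ cover $\{x\in U_i:\Hb(x,\xi)<1\}$. The countable family of all these extensions has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm effective}]
Lemma \ref{lem attain} gives $K_x\subset Z_x$ a.e., and with it the first two assertions. By Lemma \ref{lem length}, $\hat u\in\cS$, and clearly $\hat u\le g$ on $F$. If $v\in\cS$ and $v\le g$ on $F$, then $v(x)\le g(y)+\hat L(x,y)$ for all $y\in F$, so $v\le\hat u$.

By \eqref{subslope}, it remains to show that the limit superior there, with $v=\hat u$, is at least $1$ at every $x\in\Omega$. Suppose not. Then there are $\vep>0$ and a ball $B_r(x)\subset\Omega$ such that
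\[
\hat u(x)-\hat u(y)\le(1-\vep)\hat L(x,y)\quad\text{for }y\in B_r(x).
\]
Take $0<\eta<\vep\alpha r/2$ and let $w=\hat u(x)+\eta-\hat L(x,\cdot)\in\cS$. Then $w<\hat u$ on $B_r(x)\setminus B_{r/2}(x)$. The function equal to $\max\{w,\hat u\}$ in $B_r(x)$ and to $\hat u$ elsewhere therefore lies in $N^{1,p}(X)$, and by locality in $\cS$. It does not exceed $g$ on $F$ and is larger than $\hat u$ at $x$. This is a contradiction.
\end{proof}

\section{Existence of weak solutions}

\subsection{Generic subsolutions}
Let $g$ be compatible. Then $g$ is continuous, and the functions
\[
\check u(x)=\max_{y\in F}\{g(y)-\hat L(y,x)\},\qquad\hat u(x)=\min_{y\in F}\{g(y)+\hat L(x,y)\}
\]
are the smallest and the largest elements of $\cS_g$. By Lemma \ref{lem length} and the Arzel\`a--Ascoli theorem, $\cS_g$ is compact. For $a_1\le a_3$ we write $\med(a_1,a_2,a_3)=\max\{a_1,\min\{a_2,a_3\}\}$.

\begin{prop}[Generic differentials are extreme]\label{prop generic}
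Let $g$ be compatible. For all $v$ in a dense $G_\delta$ subset of $\cS_g$, the differential $dv(x)$ is an extreme point of $K_x$ for a.e. $x\in\{\check u<\hat u\}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem weak}, the function $v\mapsto\|dv\|_V$ is lower semicontinuous on $\cS_g$. Its points of continuity thus form a dense $G_\delta$ set. Let $v$ be such a point. In a Hilbert space, weak convergence together with convergence of norms implies strong convergence. Hence
\begin{equation}\label{strong}
v_k\in\cS_g,\quad v_k\to v\text{ uniformly}\quad\Longrightarrow\quad\|dv_k-dv\|_V\to0.
\end{equation}

Suppose that the conclusion fails for $v$. Put $m=(\check u+\hat u)/2\in\cS_g$. There are a chart $U_i$, a constant $c>0$ and a set $A\subset U_i$ of outer measure $a>0$ with the following properties. At each $x\in A$, both $v$ and $m$ are differentiable, $dm(x)\in K_x$, and
\[
\omega(x)\ge c,\qquad\hat u(x)-\check u(x)\ge c,\qquad dv(x)\pm\xi_x\in K_x\ \text{ for some }\xi_x\text{ with }\|\xi_x\|\ge c.
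\]
For each $\delta\in(0,1/4)$ we construct $v_\delta\in\cS_g$ so that \eqref{strong} fails as $\delta\to0$.

\smallskip
\emph{Step 1. Making the constraints strict.} The function $v_1=(1-\delta)v+\delta m$ belongs to $\cS_g$. On $A$ it lies between $\check u+\delta c/2$ and $\hat u-\delta c/2$. Let $w=(1-\tau)v_1\in\cS$, where $\tau\in(0,\delta)$ is so small that $\|w-v_1\|_\infty<\delta c/4$. Then
\begin{equation}\label{slack}
w(x)-w(y)\le(1-\tau)\hat L(x,y)\quad\text{for all }x,y\in X,
\end{equation}
and on $A$ we have
\begin{equation}\label{between}
\check u+\delta c/4<w<\hat u-\delta c/4.
\end{equation}
For $x\in A$, the convexity of $K_x$ gives
\[
dw(x)\pm(1-\tau)(1-\delta)\xi_x\in(1-\tau)K_x.
\]
Since $(1-\tau)(1-\delta)>1/2$, there is a rational $\zeta$ with $\|\zeta\|>c/2$ and $\Hb(x,dw(x)\pm\zeta)<1$. By \eqref{subslope}, there is then an integer $k$ such that, for both signs,
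\begin{equation}\label{local}
(w\pm\zeta\cdot\phi_i)(x)-(w\pm\zeta\cdot\phi_i)(y)\le\hat L(x,y)\quad\text{for all }y\in B_{1/k}(x).
\end{equation}

For fixed $(\zeta,k)$, the points of $U_i\cap\{\omega\ge c\}$ that satisfy \eqref{between} and \eqref{local} form a measurable set. Countably many such sets cover $A$. By inner regularity we can choose disjoint compact subsets $P_1,\dots,P_J$ of these sets, with corresponding pairs $(\zeta_j,k_j)$, whose union $P$ satisfies $\mu(P)\ge a/2$. Let $r>0$ be smaller than all the numbers $1/k_j$ and all the distances between different sets $P_j$.

\smallskip
\emph{Step 2. Oscillation on $P$.} Take $0<\eta<\min\{\tau\alpha r,\delta c/4\}$. The function $\sigma(t)=\dist(t,2\eta\mathbb Z)$ is $1$-Lipschitz and takes values in $[0,\eta]$. Define
\[
w_\eta=w+\sigma(\zeta_j\cdot\phi_i)\quad\text{on }P_j.
\]
We claim that $w_\eta(x)-w_\eta(y)\le\hat L(x,y)$ for $x,y\in P$. If $d(x,y)<r$, both points lie in the same $P_j$, and \eqref{local} gives
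\[
w_\eta(x)-w_\eta(y)\le w(x)-w(y)+|\zeta_j\cdot(\phi_i(x)-\phi_i(y))|\le\hat L(x,y).
\]
If $d(x,y)\ge r$, then \eqref{slack} and \eqref{bounds} give
\[
w_\eta(x)-w_\eta(y)\le(1-\tau)\hat L(x,y)+\eta\le\hat L(x,y).
\]
This proves the claim. By Lemma \ref{lem length}, $w_\eta$ has an extension $W\in\cS$.

\smallskip
\emph{Step 3. Restoring the boundary values.} Set
\[
v_\delta=\med\big(\check u,\ \med(w,W,w+\eta),\ \hat u\big)\in\cS_g.
\]
Since $\check u\le v\le\hat u$, we have $\|v_\delta-v\|_\infty\le\eta+\|w-v\|_\infty$, which tends to $0$ with $\delta$. By \eqref{between} and the choice of $\eta$, neither truncation is active on $P$, so $v_\delta=w_\eta$ there. Each $P_j$ is a finite union of sets on which $w_\eta$ equals $w+\zeta_j\cdot\phi_i$ or $w-\zeta_j\cdot\phi_i$, up to a constant. Locality gives $\|dv_\delta-dw\|=\|\zeta_j\|>c/2$ a.e. on $P_j$. Consequently
\[
\|dv_\delta-dw\|_V^2\ge c^3a/8.
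\]
On the other hand, $\|dw-dv\|_V\le3\delta\mu(X)^{1/2}$. Letting $\delta\to0$ contradicts \eqref{strong}.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm main}]
First note that for compatible $g$ every weak solution $v$ belongs to $\cS_g$. Indeed, $dv\in E_x\subset Z_x$ a.e. in $\Omega$, while $dv=d\hat u\in Z_x$ a.e. on $F$ by locality. The last assertion of the theorem therefore follows from (c).

\smallskip
(a)$\Rightarrow$(c). Let $g$ be strictly compatible and $x\in\Omega$. There are $y,z\in F$ such that
\[
\hat u(x)-\check u(x)=\hat L(z,x)+\hat L(x,y)-(g(z)-g(y)).
\]
If $y=z$, this is positive by \eqref{bounds}. If $y\ne z$, it is at least $\hat L(z,y)-(g(z)-g(y))>0$. Thus $\check u<\hat u$ throughout $\Omega$, and (c) follows from Proposition \ref{prop generic}.

\smallskip
(c)$\Rightarrow$(b) holds because $\cS_g$ is nonempty.

\smallskip
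(b)$\Rightarrow$(a). We first approximate an arbitrary $v\in\cS$ by solutions. Let $\delta>0$ be small and put $v'=(1-\delta)v$. By the Vitali covering theorem for doubling measures, there are disjoint balls $B_j\ne X$ of radii $r_j<\delta$ that cover almost all of $X$. Here we use only radii for which the sphere is a null set, so the balls may be taken open. By (b), there is $w_j\in\cS$ with $w_j=v'$ outside $B_j$ and $dw_j\in E_x$ a.e. in $B_j$.

Since $X$ is connected, some point lies at distance exactly $r_j$ from the center of $B_j$. Hence $|w_j-v'|\le Cr_j^{1-Q/p}$ by \eqref{bounds}. If there are infinitely many balls, then $r_j\to0$, so the series
\[
w=v'+\sum_j(w_j-v')
\]
converges uniformly. Its partial sums lie in $\cS$ by locality, and therefore $w\in\cS$. Moreover $dw\in E_x$ a.e., and also $dw\in K_x$ a.e. by Lemma \ref{lem attain}. As $\delta\to0$, these functions $w$ converge uniformly to $v$. Lemma \ref{lem weak} now gives
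\[
dv(x)\in\co(K_x\cap E_x)\quad\text{a.e.},
\]
the set on the right being compact.

Apply this to the sequence $v_j$ of Lemma \ref{lem attain}. We obtain $K_x\subset\co(K_x\cap E_x)$ for a.e. $x$. An extreme point of $K_x$ is then a convex combination of points of $K_x\cap E_x$, and so it is one of them.
\end{proof}

Weights of the type \eqref{cantor} were used in \cite{KSZ} to separate intrinsic distances from differential structures. We can now decide when the corresponding equation is solvable.

\begin{example}[A threshold at $\sqrt2$]\label{ex cantor}
Let $X=[-1,4]\times[-3,4]$ and let $\Omega$ be its interior. Let $D\subset[0,1]$ be compact, nowhere dense and of positive measure, and define $f$ by \eqref{cantor}. Off $D\times D$, the set $K_x$ is a.e. the unit disk. We claim that
\[
K_x=\{\xi:|\xi|\le\lambda,\ |\xi_1|\le1,\ |\xi_2|\le1\}\quad\text{for a.e. }x\in D\times D.
\]
Every $v\in\cS$ is $1$-Lipschitz on the horizontal lines with $x_2\notin D$. By continuity, it is $1$-Lipschitz on all horizontal lines, and likewise on all vertical lines. Lemma \ref{lem attain} gives the inclusion $\subset$. Conversely, let $\xi$ belong to the set on the right and put $m(t)=\int_0^t\chi_D$. Then $\xi_1m(x_1)+\xi_2m(x_2)$ lies in $\cS$ and has gradient $\xi$ a.e. on $D\times D$. This proves the claim.

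If $\lambda>\sqrt2$, every subsolution satisfies $|\nabla v|\le\sqrt2<f$ a.e. on $D\times D$, so there are no weak solutions. If $1<\lambda\le\sqrt2$, all extreme points of $K_x$ lie on the circle of radius $f(x)$. Theorem \ref{thm main} then gives solutions for all strictly compatible data.

For $g=0$ we have $\hat u\ge\dist(\cdot,\partial\Omega)=x_1+1$ on $[0,1]^2$. Equality holds by the Lipschitz bound on horizontal lines. Thus $|\nabla\hat u|=1<f$ on $D\times D$, up to a null set. By Theorem \ref{thm compare}(i), the same is true of $\tilde u$.
\end{example}

\section{Data of Sobolev class}

\begin{defi}[Thin sets]
A set $A\subset X$ is \emph{thin} at $x$ if $A\cap B_r(x)$ can be covered by countably many balls whose radii have sum $o(r)$ as $r\to0$.
\end{defi}

\begin{lem}[Thin sets give no shortcuts]\label{lem shortcut}
Let $w$ be Lipschitz, let $A$ be thin at $x$, and suppose that $dw(z)\in Z_z$ for a.e. $z\notin A$. Then
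\[
\limsup_{y\to x}\frac{w(x)-w(y)}{\hat L(x,y)}\le1.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $w$, and assume that $w(x)=0$. Given $y$ near $x$, put $R=(1+\Lambda/\alpha)d(x,y)$. The set $w(A\cap B_R(x))$ is contained in an open set $G\subset\R$ of measure $|G|=o(R)$. Define
\[
\psi(t)=\int_0^t\chi_{\R\setminus G},\qquad v=\psi\circ w.
\]
By mollifying $\psi$ and using Lemma \ref{lem weak}, we see that $dv$ lies a.e. on the segment from $0$ to $dw$. Also, $v$ is locally constant on the open set $w^{-1}(G)$. Hence $dv(z)\in Z_z$ for a.e. $z\in B_R(x)$.

Let $b=\alpha[R-d(x,\cdot)]_+$. By locality, $\med(-b,v,b)\in\cS$. This function vanishes at $x$. It equals $v(y)$ at $y$, because $|v(y)|\le\Lambda d(x,y)=b(y)$. Therefore
\[
\hat L(x,y)\ge-v(y)\ge w(x)-w(y)-|G|.
\]
Since $|G|=o(d(x,y))$, the conclusion follows from \eqref{bounds}.
\end{proof}

The next lemma is a form of the usual Hausdorff content estimate for Sobolev functions. We include the standard telescoping proof.

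\begin{lem}[Fine continuity]\label{lem fine}
Let $a\in M^{s,q}(X)$ with $sq>Q-1$. There is a set $N$ with $\mu(N)=\cH^1(N)=0$ such that, for $x\notin N$, the value $a^*(x)$ is finite and $\{|a^*-a^*(x)|>\vep\}$ is thin at $x$ for every $\vep>0$.
\end{lem}

\begin{proof}
Take $h\geq0$ as in \eqref{hajlasz}, and put
\[
\kappa=sq+1-Q\in(0,sq],\qquad\theta(y,t)=t^s\Big(\fint_{B_t(y)}h^q\,d\mu\Big)^{1/q}.
\]
Write $a_B$ for the mean of $a$ on $B$. By \eqref{hajlasz}, the mean oscillation of $a$ on $B_t(y)$ is at most $C\theta(y,t)$. Doubling then gives, for every $y$ and $r$,
\begin{equation}\label{telescope}
|a^*(y)-a_{B_r(y)}|\le C\sum_{j\ge0}\theta(y,2^{-j}r).
\end{equation}

Let $N$ be the set of points $x$ at which $\theta(x,r)^q=O(r^\kappa)$ fails as $r\to0$. This estimate holds at the Lebesgue points of $h^q$, so $\mu(N)=0$. Since $\mu(B_r(x))\ge cr^Q$, it also holds wherever $\limsup_{r\to0}r^{-1}\int_{B_r(x)}h^q\,d\mu<\infty$. The $5r$-covering lemma shows that this is the case $\cH^1$-a.e.

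Fix $x\notin N$ and $\vep>0$. By \eqref{telescope}, $a^*(x)$ is finite. For small $r$ and all $y\in B_r(x)$,
\[
|a_{B_r(y)}-a^*(x)|\le C\theta(x,2r)+|a_{B_{2r}(x)}-a^*(x)|<\vep/2.
\]
Suppose that such a point $y$ satisfies $|a^*(y)-a^*(x)|>\vep$. By \eqref{telescope}, there is $t=2^{-j}r$ with $\theta(y,t)^q\ge c\vep^q(t/r)^\kappa$. Using \eqref{hdim} and $\kappa-sq+Q=1$, we obtain
\[
\int_{B_t(y)}h^q\,d\mu\ge c\,\vep^q\,\frac tr\,r^{-sq}\mu(B_{2r}(x)).
\]
All these balls lie in $B_{2r}(x)$. By the $5r$-covering lemma, the points $y$ in question are covered by balls whose radii have sum at most $C\vep^{-q}r\,\theta(x,2r)^q=o(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sobolev}]
(i) Changing $f$ on a null set does not affect $\cS$, so we may assume that $f=f^*$. For a.e. $x$ and every $\vep\in(0,\alpha)$, the set $A=\{f<f(x)-\vep\}$ is thin at $x$ by Lemma \ref{lem fine}. Apply Lemma \ref{lem shortcut} to $w=-(f(x)-\vep)d(x,\cdot)$ and let $\vep\to0$. This gives
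\[
\liminf_{y\to x}\frac{\hat L(x,y)}{d(x,y)}\ge f(x),
\]
and hence $\Hb(x,\xi)\le|\xi|_x/f(x)$. Together with $K_x\subset Z_x$, this shows that $K_x=Z_x$ and $\Hb(x,\xi)=|\xi|_x/f(x)$. By Theorem \ref{thm effective}, $\hat u$ is a weak solution. It is the largest one because all weak solutions lie in $\cS_g$.

\smallskip
(ii) For rational $\xi$, let
\[
a_\xi(x)=\min_{\|e\|=1}\ \max_{\zeta\in E_x}\ (\zeta-\xi)\cdot e.
\]
Then $a_\xi(x)>0$ if and only if $\xi$ is an interior point of $Z_x$. The difference $|a_\xi(x)-a_\xi(y)|$ is at most the Hausdorff distance between $E_x$ and $E_y$, so $a_\xi\in M^{s,q}(X)$. For a.e. $x$ with $a_\xi(x)>0$, the set $A=\{a_\xi^*\le0\}$ is thin at $x$ by Lemma \ref{lem fine}. Lemma \ref{lem shortcut}, with $w=\xi\cdot\phi$, gives $\xi\in K_x$. Thus $K_x$ contains the rational interior points of $Z_x$, and so $K_x=Z_x$ a.e.

\smallskip
We turn to sharpness. List the segments in $X$ with rational endpoints as $\ell_1,\ell_2,\dots$, with each segment occurring infinitely often. We choose continuous functions $\psi_k\ge0$ with $\psi_k\ge1$ on $\ell_k$, and functions $h_k$ satisfying \eqref{hajlasz} for $\psi_k$, such that
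\[
\|\psi_k\|_{L^q}+\|h_k\|_{L^q}\le2^{-k}.
\]
If $sq<n-1$, take
\[
\psi_k=[1-\dist(\cdot,\ell_k)/\delta_k]_+,\qquad h_k=\delta_k^{-s}\chi_{\{\psi_k>0\}},
\]
with $\delta_k$ small; note that $\|h_k\|_{L^q}^q\le C\delta_k^{n-1-sq}$. In the endpoint case, such functions exist because a segment has zero $(n-1)$-capacity for $n\ge3$, and $W^{1,n-1}=M^{1,n-1}$.

The sum $\psi=\sum_k\psi_k$ is lower semicontinuous, finite a.e., and infinite on every $\ell_k$. Let $f=1+1/(1+\psi)$. Then $f\in M^{s,q}(X)$ and $1<f\le2$ a.e. For every $\vep>0$, we have $f<1+\vep$ in a neighborhood of each $\ell_k$.

Suppose that $v$ is a Sobolev function with $|\nabla v|\le f$ a.e. in some ball. Then $v$ is Lipschitz there, and it is $(1+\vep)$-Lipschitz along every rational segment in the ball. Hence $v$ is $1$-Lipschitz, and $|\nabla v|\le1<f$ a.e.
\end{proof}

\section{Monge solutions and transversal curves}

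In this section the equation is \eqref{eikonal}. We use the following estimate from \cite[Proposition 5.2]{LSZ} and its proof. For a Borel function $\beta\ge\alpha$ in $L^p(X)$,
\begin{equation}\label{holder}
L_\beta(x,y)\le C\|\beta\|_{L^p}\,d(x,y)^{1-Q/p}.
\end{equation}

\begin{prop}[Representation by curves]\label{prop curves}
We have
\[
\hat L(x,y)=\sup_\rho\ \inf\Big\{\int_\gamma f\,ds:\ \gamma\text{ joins }x\text{ to }y,\ \int_\gamma\rho\,ds<\infty\Big\},
\]
where the supremum is over Borel functions $\rho:X\to[0,\infty]$ in $L^p(X)$. In particular $L_f\le\tilde L_f\le\hat L$. If $f\in L^\infty(X)$, then $\tilde L_f=\hat L$.
\end{prop}

\begin{proof}
Fix $\rho$ and $y$. For $\vep\in(0,1)$, the function $L_{f+\vep\rho}(\cdot,y)$ has upper gradient $f+\vep\rho$. By \eqref{holder}, these functions are equicontinuous. As $\vep\to0$ they decrease, and hence converge uniformly, to the infimum in the statement. By Lemma \ref{lem weak}, the limit has slope at most $f+\vep\rho$ a.e. for every $\vep$. It therefore lies in $\cS$. Since it vanishes at $y$, it is at most $\hat L(\cdot,y)$.

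Conversely, if $v\in\cS$, then $f$ is a $p$-weak upper gradient of $v$. So there is $\rho\in L^p(X)$ such that $v(x)-v(y)\le\int_\gamma f\,ds$ for all curves from $x$ to $y$ with $\int_\gamma\rho\,ds<\infty$. This proves the formula. The choice $\rho=\infty\chi_N$ gives $L_f^N\le\hat L$.

If $f\in L^\infty(X)$, every $v\in\cS$ is Lipschitz by \eqref{morrey}. Its slope is then an upper gradient along every curve. With the null set $N=\{|\nabla v|>f\}$, we obtain $v(x)-v(y)\le L_f^N(x,y)$. Hence $\hat L\le\tilde L_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm compare}]
The inequalities $u\le\tilde u\le\hat u$ and part (i) follow from Proposition \ref{prop curves}. In (ii) and (iii) we use that a curve parametrized by arc length spends zero time in any $\cH^1$-null set.

\smallskip
(ii) Let $v\in\cS$ and $M=\|f\|_{L^\infty}$. Since $f=f^*$, we have $f\le M$ everywhere. Fix $x$ outside the set $N$ of Lemma \ref{lem fine}, and let $\vep>0$. The set $A=\{f>f(x)+\vep\}$ is thin at $x$. Given $y$ with $r=d(x,y)$ small, choose a curve $\gamma$ from $x$ to $y$ that is transversal to $\{|\nabla v|>f\}$ and has length at most $(1+\vep)r$. Parametrize it by arc length.

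The $1$-Lipschitz function $t\mapsto d(x,\gamma(t))$ takes every value in $[0,r)$. The values in $[0,r)$ that it takes while $\gamma(t)\in A$ form a set of outer measure $o(r)$. Hence $\gamma$ spends time at least $r-o(r)$ outside $A$, and so at most $\vep r+o(r)$ in $A$. Therefore
\[
|v(x)-v(y)|\le\int_\gamma f\,ds\le(f(x)+\vep)(1+\vep)r+M\vep r+o(r).
\]
It follows that $|\nabla v|\le f$ outside the $\cH^1$-null set $N$. Thus $f$ is an upper gradient of $v$ along every curve. This gives $\hat L\le L_f$, and so $u=\tilde u=\hat u$.

\smallskip
(iii) The function $v=\tilde u=\hat u$ is Lipschitz, with $|\nabla v|\le f$ a.e. Let $v_r(z)$ and $f_r(z)$ be the means of $v$ and $f$ on $B_r(z)$. On a given compact subset of $\Omega$ and for small $r$, the function $v_r$ is $C^1$ and $|\nabla v_r|\le f_r\le\|f\|_{L^\infty}$. For a curve $\gamma\subset\Omega$ from $x$ to $z$, Fatou's lemma gives
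\[
v(x)-v(z)\le\limsup_{r\to0}\int_\gamma f_r\,ds\le\int_\gamma f^*\,ds\le\int_\gamma f\,ds.
\]
Now let $\gamma$ join $x$ to $y\in\partial\Omega$. Split it into $\gamma_1$ and $\gamma_2$ at the first point $z$ where it meets $\partial\Omega$. By continuity, the last inequality holds along $\gamma_1$. Hence
\[
v(x)\le g(z)+\int_{\gamma_1}f\,ds\le g(y)+L_f(z,y)+\int_{\gamma_1}f\,ds\le g(y)+\int_\gamma f\,ds.
\]
Taking the infimum gives $\tilde u\le u$.

\smallskip
(iv) This is Example \ref{ex gap} below.
\end{proof}

\begin{example}[A gap for unbounded data]\label{ex gap}
Let $\mathcal C\subset[0,1]$ be the symmetric Cantor set whose $k$th generation consists of $2^k$ intervals of length $l_k=2^{-k}/(k+1)$. It has measure zero. Let $\chi$ be its Cantor function, extended by $0$ to the left and by $1$ to the right. An interval of length between $l_{k+1}$ and $l_k$ meets at most two intervals of generation $k$. It follows that
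\[
\chi(t+r)-\chi(t)\le Cr\log(e+1/r).
\]
On $X=[0,3]\times[-2,2]$ define
\[
w(x_1,x_2)=\frac12\int_{-1}^1\chi(x_1+t|x_2|)\,dt.
\]
This function is continuous. Off the axis $\{x_2=0\}$ it is $C^1$, and
\[
|\nabla w(x)|\le\frac{\chi(x_1+|x_2|)-\chi(x_1-|x_2|)}{|x_2|}\le C\log(e+1/|x_2|).
\]
Thus $w\in W^{1,p}$ for every $p<\infty$, and $\nabla w=0$ where $|x_2|<\dist(x_1,\mathcal C)$. Let $f=1+|\nabla w|$ off the axis and $f=1$ on it. Take $F=\partial X$ and $g=0$.

Since $f$ is continuous a.e., the set $\{f<f(x)-\vep\}$ is thin at a.e. $x$. The proof of Theorem \ref{thm sobolev}(i) therefore shows that $\hat u$ is a weak solution.

Let $z=(1,0)$. The function $x_1+w$ belongs to $\cS$. It equals $2$ at $z$ and is at most $1/2$ on the side $\{x_1=0\}$. The other three sides are at distance $2$ from $z$. Hence $\hat u(z)\ge3/2$.

For $\theta\in(0,1)$, the curve $\gamma_\theta(t)=(t,\theta\dist(t,\mathcal C))$, $0\le t\le1$, joins the origin to $z$. We have $f(\gamma_\theta(t))=1$ for a.e. $t$, so $\int_{\gamma_\theta}f\,ds\le\sqrt{1+\theta^2}$. By Fubini's theorem, for any null set $N$ the curve $\gamma_\theta$ is transversal to $N$ for a.e. $\theta$. Consequently
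\[
\tilde u(z)\le1<3/2\le\hat u(z).
\]
Since $\tilde u$ does not depend on the representative of $f$, no choice of representative makes $u$ equal to the maximal weak solution.
\end{example}

\end{document}
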